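\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Every cusped hyperbolic 3-manifold has intersecting closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\G{\Gamma}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We prove that the closed geodesics of a cusped hyperbolic 3-manifold are never pairwise disjoint, and that the crossing angles which occur in every such manifold are exactly those with rational cosine. If the volume is finite, infinitely many pairs of simple closed geodesics cross at right angles.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By general position, one expects two closed curves in a 3-manifold to miss each other. Following Basmajian and Wolpert \cite{BW}, a hyperbolic 3-manifold has the {\em spd-property} if its closed geodesics are simple and pairwise disjoint. They showed that a generic hyperbolic structure on a handlebody, or on a surface times an interval, has this property. As far as we know, it has remained open whether a manifold of finite volume can have it. We answer this negatively for all non-compact manifolds, and in particular for all hyperbolic knot and link complements.

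All manifolds here are complete and orientable, and closed geodesics are primitive and unoriented. We call $M=\H^3/\G$ {\em cusped} if $\G$ is non-elementary and contains a parabolic element. The volume may be infinite.

\begin{theorem}\label{main}
Let $M$ be a cusped hyperbolic 3-manifold, and let $\theta\in(0,\pi)$ have rational cosine. Then infinitely many pairs of distinct closed geodesics in $M$ cross at angle $\theta$. Moreover, for every $k$, some point of $M$ lies on $k$ distinct closed geodesics.
\end{theorem}

\noindent In finite volume, even the simple closed geodesics fail to be disjoint.

\begin{theorem}\label{simple}
Every cusped hyperbolic 3-manifold of finite volume contains infinitely many pairs of simple closed geodesics that meet in exactly four points, each time at a right angle.
\end{theorem}

\noindent Theorem \ref{main} is sharp: a cusp forces no other angle, and it forces no self-intersection. Write
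$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\quad\hbox{and}\quad L(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.$$

\begin{theorem}\label{sharp}
Suppose that $|\lambda|>4$ and that $\lambda$ and $\overline\lambda$ are algebraically independent over $\Q$. In the cusped manifold $\H^3/\langle U(1),L(\lambda)\rangle$, every closed geodesic is simple, and every angle at which two closed geodesics cross has rational cosine.
\end{theorem}

Intersections were previously known under additional hypotheses. For instance, they are plentiful on an immersed totally geodesic surface of finite area. Chinburg and Reid \cite{CR} constructed closed arithmetic manifolds in which all closed geodesics are simple. These were the natural candidates for the spd-property, until Jones and Reid \cite{JR} found perpendicular closed geodesics in every closed arithmetic hyperbolic 3-manifold. Our results require no arithmeticity, symmetry or totally geodesic surface.

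For a manifold with a geometrically finite structure, it is proved in \cite{BW} that either the generic structure has the spd-property or none does. By Theorem \ref{main}, the second alternative holds for every non-elementary type with a cusp. Other dimensions are treated in \S\ref{dimensions}.

\section{The basic construction}\label{basic}

We first describe the idea. If a half-turn about a line $\ell$ conjugates a loxodromic element to its inverse, then the axis of that element meets $\ell$ perpendicularly. Rotating about $\ell$ gives more axes through the same point. This use of half-turns goes back to J{\o}rgensen \cite{Jo}, and in an arithmetic group the rotations can be found in the commensurator (compare \cite{JR}). In general the commensurator is too small for this. However, we only need the rotations to carry {\em two parabolic elements} of $\G$ back into $\G$, and a cusp provides enough room to arrange that.

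Let $P\in\G$ be parabolic, and let $Q$ be a conjugate of $P$ in $\G$ with a different fixed point. Choose coordinates in which $P=U(1)$ and $Q=L(\lambda)$, where $\lambda\neq0$. For a vector $v=(v_1,v_2)$ put
$$N(v)=\begin{pmatrix}v_1v_2&-v_1^2\\ v_2^2&-v_1v_2\end{pmatrix}.$$
This is the nilpotent map $w\mapsto\det(w,v)\,v$. Hence, for an invertible matrix $R$ and integers $x$ and $m$,
\begin{equation}\label{conj}
RN(v)R^{-1}=\frac{N(Rv)}{\det R}\qquad\hbox{and}\qquad P^xQ^mP^{-x}=I+m\lambda N(x,1).
\end{equation}

Let $E$ be an imaginary quadratic field, embedded in $M_2(\Q)$. The non-scalar elements of $E$ have the same two non-real fixed points. Let $\ell\subset\H^3$ be the geodesic joining these points. An element $R\in E^*$ has eigenvalues $R$ and $\overline R$, so it acts as the rotation through $\arg(R/\overline R)$ about $\ell$, suitably oriented. In particular, an element $S\in E^*$ of trace zero acts as the half-turn.

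Fix $R_1=1,R_2,\dots,R_k\in E^*$ such that the $2k$ elements of
$$\mathcal R=\{R_1,\dots,R_k,R_1S,\dots,R_kS\}$$
are distinct modulo $\Q^*$. This is possible for every $k$ because $E^*/\Q^*$ is infinite. To obtain the angle $\theta$, take $E=\Q(e^{i\theta})$, $k=2$ and $R_2=1+e^{i\theta}$. Here $E$ is quadratic since $\cos\theta\in\Q$, and $R_2/\overline{R_2}=e^{i\theta}\ne\pm1$.

For $R\in\mathcal R$, consider the quadratic form $v\mapsto (Rv)_2^2/\det R$. Its zero line corresponds to the point $R^{-1}(\infty)$. These points are distinct, because a non-trivial rotation about $\ell$ fixes no point of $\R\cup\{\infty\}$. So the forms are distinct, and we can fix $v\in\Q^2$ at which their values $\mu_R$ are distinct and positive. The rational numbers $x_R=(Rv)_1/(Rv)_2$ are distinct for the same reason.

Conjugating $E$ by $\mathrm{diag}(D,1)$, and applying this matrix to $v$, multiplies each $x_R$ by $D$ and does not change $\mu_R$. We may therefore assume that every $x_R$ is an integer. Put $Q_R=P^{x_R}QP^{-x_R}$, a parabolic element of $\G$ fixing $x_R$.

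Let $n$ be a positive integer with $n\mu_R\in\Z$ for all $R\in\mathcal R$, and let $W=I+n\lambda N(v)$. By \eqref{conj},
$$RWR^{-1}=I+n\mu_R\lambda N(x_R,1)=Q_R^{\,n\mu_R}\qquad(R\in\mathcal R).$$
Setting $a=WSW^{-1}S^{-1}$, we conclude that
\begin{equation}\label{words}
a_i=R_i\,a\,R_i^{-1}=Q_{R_i}^{\,n\mu_{R_i}}\,Q_{R_iS}^{-n\mu_{R_iS}}
\end{equation}
belongs to $\G$ for $i=1,\dots,k$. To tell the corresponding geodesics apart, we use the next proposition, which is proved in \S\ref{details}.

\begin{proposition}\label{depth}
One can assign to each closed geodesic of $M$ a real number, called its depth, so that the following holds for some constant $c$. If $Q'$ and $Q''$ are conjugates of $Q$ in $\G$ with distinct fixed points, then, as $|m'|,|m''|\to\infty$, the element $(Q')^{m'}(Q'')^{m''}$ is eventually loxodromic, and its closed geodesic has depth
$$\log\max(|m'|,|m''|)+c+o(1).$$
\end{proposition}

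\begin{proof}[Proof of Theorem \ref{main}]
For large $n$ the elements $a_i$ are loxodromic. As $S^2$ is scalar, we have $SaS^{-1}=a^{-1}$. Thus $S$ reverses the axis of $a$, which must meet $\ell$ perpendicularly at some point $\xi$. The axis of $a_i$ is obtained from that of $a$ by the rotation $R_i$ about $\ell$. So all $k$ axes pass through $\xi$, and for $R_2=1+e^{i\theta}$ the first two cross at angle $\theta$.

The closed geodesic of $a_i$ has depth $\log n+\log\max(\mu_{R_i},\mu_{R_iS})+c+o(1)$. Since the $\mu_R$ are distinct, these $k$ geodesics are distinct for large $n$. Their depths tend to infinity, so infinitely many different configurations arise.
\end{proof}

For example, take $E=\Q(i)$ with its usual embedding, $R_2=1+i$, $v=(2,1)$, $D=6$ and $n=2$. This gives
$$a_1=P^{12}Q^{2}P^{-15}Q^{-8}P^{3}\quad\hbox{and}\quad a_2=P^{2}Q^{9}P^{-20}Q^{-1}P^{18}.$$
Both have trace $2+3600\lambda^2$, and their axes are perpendicular whenever they are loxodromic.

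\section{Details about the axes}\label{details}

We work in the upper half-space model, and write $[c;r]$ for the geodesic with endpoints $c\pm r\in\C$.

\subsection{Products of two parabolics}
The element $\gamma=U(x)L(y)$ has trace $2+xy$, and its fixed points are the roots of $yz^2-xyz-x$. If $|xy|>4$, it is loxodromic. Let $A$ be its axis, let $\rho=\sqrt{1+4/(xy)}$ (the principal value), and let $J(z)=-1/z$. The product of the fixed points is $-x/y$, so
\begin{equation}\label{axis}
A=[x/2;\,x\rho/2]\qquad\hbox{and}\qquad JA=[y/2;\,y\rho/2].
\end{equation}
The endpoints of $A$ are thus within $O(1/|y|)$ of $0$ and $x$, and those of $JA$ are within $O(1/|x|)$ of $0$ and $y$.

\begin{lemma}\label{shape}
Let $B_\infty$ and $B_0$ be horoballs centered at $\infty$ and $0$ with disjoint interiors. Let $\sigma$ be the shortest segment between them (possibly a point), and let $\delta>0$. If $|x|$ and $|y|$ are large, then every point of $A$ is carried by a power of $\gamma$ into the interior of $B_\infty$, into the interior of $B_0$, or to within distance $\delta$ of $\sigma\cup U(x)\sigma$.
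\end{lemma}

\begin{proof}
Let $o_\infty\in\partial B_\infty$ and $o_0\in\partial B_0$ be the ends of $\sigma$. The axis $A$ is a large semicircle with endpoints close to $0$ and $x$. Hence $A\cap B_\infty$ is a segment with ends within $\delta$ of $o_\infty$ and $U(x)o_\infty$. Apply the same reasoning to $JA$ and $JB_0$, and note that $JU(y)J=L(-y)$. We find that $A\cap B_0$ is a segment with one end within $\delta$ of $o_0$ and the other end, $\xi$ say, within $\delta$ of $L(-y)o_0$. Then $\gamma\xi$ is within $\delta$ of $U(x)o_0$.

Now travel along $A$ from $\xi$ to $\gamma\xi$ by way of these endpoints. The path crosses $B_0$, then stays within $\delta$ of $\sigma$ by convexity, then crosses $B_\infty$, and finally stays within $\delta$ of $U(x)\sigma$. It covers the fundamental segment $(\xi,\gamma\xi]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{depth}]
By the Margulis Lemma (see \cite{Ra}), the fixed point of $Q$ is the center of a horoball whose $\G$-translates are equal or disjoint. Define the depth of a point to be its distance from the complement of the union of these translates. This function is continuous and $\G$-invariant. The depth of a closed geodesic is the largest depth of a point on it.

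Normalize so that $Q'=U(1)$ and $Q''=L(\nu)$, and let $B_\infty$ and $B_0$ be the translates centered at $\infty$ and $0$. The height $h$ of $\partial B_\infty$ is determined by the distance that $Q$ moves points of its own horosphere, so it does not depend on $Q'$. By \eqref{axis}, the axis of $U(m')L(m''\nu)$ reaches depth $\log(|m'|/2h)+o(1)$ in $B_\infty$. The inverse element has the same axis, so by symmetry the axis reaches depth $\log(|m''|/2h)+o(1)$ in $B_0$. By Lemma \ref{shape}, the rest of the closed geodesic stays near the image of $\sigma$, where the depth is bounded. The proposition follows with $c=-\log 2h$.
\end{proof}

\subsection{A test for crossing}

\begin{lemma}\label{test}
Given geodesics $[c;r]$ and $[c';r']$, put
$$C=\frac{(c-c')^2-r^2-r'^2}{2rr'}.$$
If the geodesics have a common point in $\H^3$, then $C$ is real. They cross at a right angle if and only if $C=0$.
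\end{lemma}

\begin{proof}
They share an endpoint exactly when $C=\pm1$, so assume they do not. The map $z\mapsto(z-c+r)/(z-c-r)$ sends the endpoints of the first to $0$ and $\infty$. It sends those of the second to points $w_\pm$ with
$$\frac{w_+}{w_-}=\frac{(c-c')^2-(r+r')^2}{(c-c')^2-(r-r')^2}=\frac{C-1}{C+1}.$$
The geodesics cross exactly when this ratio is a negative real number, and they are perpendicular exactly when it is $-1$.
\end{proof}

\section{Proving simplicity}\label{simplicity}

We now prove Theorem \ref{simple}. We use shorter words than those in \eqref{words}, namely $P^3Q^3$ and $P^4Q^{-4}$ for suitable parabolics $P$ and $Q$. Their crossing comes from the equation $3^2+4^2=5^2$. The method of finding simple geodesics close to a self-tangency of a maximal cusp is due to Adams, Hass and Scott \cite{AHS} and to Kuhlmann \cite{Ku}.

\subsection{Choice of the two elements}
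Let $M$ have finite volume, with a cusp at $\infty$. Then $\G_\infty=\{U(s):s\in\Lambda\}$ for a lattice $\Lambda\subset\C$. Let $B_\infty$ be the largest horoball at $\infty$ whose distinct translates have disjoint interiors. Some translate $B_0=gB_\infty$ touches $B_\infty$, at a point $o$.

After a Euclidean similarity, $\partial B_\infty$ has height $1$ and $g(\infty)=0$. Then $g(z)=-\kappa/(z+d)$ with $|\kappa|=1$, and a rotation of coordinates makes $\kappa=1$. Thus $g=JU(d)$, and $L(s)=gU(-s)g^{-1}$ lies in $\G$ for all $s\in\Lambda$. Also $d\notin\Lambda$, since otherwise $\G$ would contain the involution $J$.

From a basis of $\Lambda$ we can therefore choose a vector $e$ with $d\notin\Lambda+\R e$, and then a vector $f$ (possibly equal to $e$) with $ef\notin\R$. For a large integer $n$, set
$$p=ne,\qquad q=n^3f,\qquad \gamma_1=U(3p)L(3q),\qquad\gamma_2=U(4p)L(-4q).$$
By \eqref{axis}, the axes $A_1$ and $A_2$ of these elements satisfy
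\begin{equation}\label{pictures}
\begin{aligned}
A_1&=[\tfrac32p;\ \tfrac32p\rho_1], & A_2&=[2p;\ 2p\rho_2],\\
g^{-1}A_1&=[\tfrac32q-d;\ \tfrac32q\rho_1],\qquad & g^{-1}A_2&=[-2q-d;\ 2q\rho_2],
\end{aligned}
\end{equation}
where $\rho_1^2=1+4/(9pq)$ and $\rho_2^2=1-1/(4pq)$. The terms in $pq$ cancel in the sum
\begin{equation}\label{pythagoras}
(\tfrac32\rho_1)^2+(2\rho_2)^2=(\tfrac52)^2.
\end{equation}
Since $pq=n^4ef$ is not real, neither $\rho_1^2$ nor $\rho_2^2$ is real. For large $n$, neither is $(\rho_1\rho_2)^2=1+7/(36pq)+O(n^{-8})$.

\subsection{Where intersections can occur}
Choose $\delta$ so small that the $\delta$-balls about the points of $\G o$ are disjoint, and the one about $o$ meets no translate of $B_\infty$ except $B_\infty$ and $B_0$. We say that a point of $A_i$ has
\begin{itemize}
\item type I if it is interior to $B_\infty$;
\item type II if it is interior to $B_0$;
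\item type III if it is within $\delta$ of $\G_\infty o$ and is interior to no translate of $B_\infty$.
\end{itemize}
For large $n$, every point of $A_i$ is carried by a power of $\gamma_i$ to a point of one of these types. This follows from Lemma \ref{shape} with $\sigma=\{o\}$, because if $\gamma_i=U(x)L(y)$, then the only horoballs near $U(x)o$ are $B_\infty$ and $\gamma_iB_0$.

\begin{lemma}\label{types}
Let $n$ be large and $i,j\in\{1,2\}$. Suppose that $\xi\in A_i$ and $\xi'\in A_j$ each have one of the three types, and that $h\xi=\xi'$ with $h\in\G$. Then their types agree. Moreover, $h\in\G_\infty$ for types I and III, and $h\in g\G_\infty g^{-1}$ for type II.
\end{lemma}

\begin{proof}
If one point has type III, so does the other. Then $h$ takes a point of $\G_\infty o$ into $\G_\infty o$, and $h\in\G_\infty$ because $\G$ acts freely. If both points have type I, then $h$ preserves $B_\infty$. If both have type II, it preserves $B_0$.

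Finally, suppose that $\xi$ has type I and $\xi'$ has type II. Then $g^{-1}h=U(s)$ with $s\in\Lambda$, so $U(s)A_i$ and $g^{-1}A_j$ have a common point. As a point of $U(s)A_i$, it has height $O(n)$, and its projection to $\C$ is within $O(n^{-3})$ of $\Lambda+\R e$. On the other hand, $g^{-1}A_j$ is a semicircle with radius comparable to $n^3$, so a point on it of height $O(n)$ projects to within $O(1/n)$ of an endpoint. The endpoints are within $O(1/n)$ of $-d+\Lambda$. For large $n$ this is impossible, since $d$ lies outside the closed subgroup $\Lambda+\R e$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}
By Lemma \ref{types}, every intersection or self-intersection of the two closed geodesics comes from translating a geodesic in \eqref{pictures} by some $s\in\Lambda$ so that it meets a geodesic in the same row.

The geodesics in the first row project to within $o(1)$ of the line $\R e$. Points of $\Lambda$ off this line are at a definite distance from it, so for large $n$ we must have $s=\tau p$ with $\tau\in\R$. Those in the second row project to within $o(1)$ of $-d+\R f$, and there $s=\tau q$ with $\tau\in\R$.

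First compare a geodesic with its own translate. In either row, Lemma \ref{test} gives
$$C=\frac{2\tau^2}{9\rho_1^2}-1\quad(i=1),\qquad\qquad C=\frac{\tau^2}{8\rho_2^2}-1\quad(i=2).$$
This is real only if $\tau=0$. Hence $h=1$ in Lemma \ref{types} whenever $i=j$. So $A_i/\langle\gamma_i\rangle$ embeds in $M$, and both closed geodesics are simple.

Now translate the second geodesic of a row and compare it with the first. By \eqref{pythagoras}, the two rows give
$$C=\frac{(\tau+\frac12)^2-\frac{25}4}{6\rho_1\rho_2}\qquad\hbox{and}\qquad C=\frac{(\tau-\frac72)^2-\frac{25}4}{6\rho_1\rho_2}$$
respectively. The denominator is not real, so an intersection occurs exactly when $C=0$, and it is then perpendicular. This happens for $\tau=2,-3$ in the first row and $\tau=1,6$ in the second. All four translations belong to $\Lambda$.

These four crossings are distinct in $M$. Indeed, after rescaling the first row by $1/p$, or the second by $1/q$, each crossing pair converges to a pair of perpendicular geodesics. So the heights of the crossing points tend to infinity. We obtain two points of type I and two of type II on $A_1$. Two points of the same type are different, since they lie on disjoint translates of $A_2$. Lemma \ref{types}, together with the conclusion $h=1$ above, shows that no two of the four are $\G$-equivalent.

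The lengths of the geodesics tend to infinity with $n$, so we obtain infinitely many pairs.\qed

\section{Remarks on the angles}\label{remarks}

This section contains the proof of Theorem \ref{sharp}, followed by the extension of Theorem \ref{main} to other dimensions.

\subsection{No other angle is forced}
We need the following classical fact about the polynomial Pell equation.

\begin{lemma}\label{pell}
Let $f_1,f_2\in\C[X]$ with $f_1$ non-constant, and suppose that $(f_1^2-4)(f_2^2-4)$ is a non-zero square in $\C(X)$. Let $\omega_1,\omega_2\in F=\C(X)\big(\sqrt{f_1^2-4}\big)$ satisfy $\omega_i+\omega_i^{-1}=f_i$. Then $\omega_1^{\,j}=\omega_2^{\,k}$ for some non-zero integers $j$ and $k$.
\end{lemma}

\begin{proof}
The polynomial $f_1^2-4$ is not a square, since $(f_1-u)(f_1+u)=4$ would make $f_1$ constant. Hence $f_2^2-4$ is not a square either. So each $\omega_i$ lies outside $\C(X)$ and has norm $1$.

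Both $\omega_i$ and $\omega_i^{-1}$ are integral over $\C[X]$. The divisors of $\omega_1$ and $\omega_2$ are therefore non-zero divisors of degree $0$ supported on the places of $F$ above $X=\infty$. There are at most two such places, so the divisors are proportional. Thus $\omega_1^{\,j}/\omega_2^{\,k}$ is constant for some non-zero $j$ and $k$. The constant has norm $1$, so it is $\pm1$, and we double $j$ and $k$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The isometric circles of $L(\pm\lambda)$ lie in the disk $|z|<1/2$. So the group is discrete and free, by Klein's combination theorem.

The trace of a word in $U(1)$ and $L(X)$ is a polynomial in $\Z[X]$ with value $2$ at $X=0$. Moreover, {\em a function $\phi\in\Q(X)$ that is real at $\lambda$ is constant}. Indeed, $\phi(\lambda)=\phi(\overline\lambda)$, and $\lambda$ and $\overline\lambda$ are algebraically independent.

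Suppose that the axis of a loxodromic element $a$ is crossed by its image under an element $h$. In coordinates where $a$ is diagonal, write $h=(h_{ij})$ and $\epsilon=h_{11}h_{22}$. The endpoints $h_{11}/h_{21}$ and $h_{12}/h_{22}$ of the translated axis have ratio $\epsilon/(\epsilon-1)$. This ratio is negative, so $0<\epsilon<1$. Direct computation gives
$$(2\tr ah-\tr a\,\tr h)^2=(\tr^2a-4)(\tr^2h-4\epsilon).$$
This expresses the real number $\epsilon$ as the value at $\lambda$ of an element of $\Q(X)$. That element is constant, so the displayed equation holds identically in $X$.

Put $f_1=\tr a$ and $f_2=\tr h/\sqrt\epsilon$. Then $f_1$ is non-constant and $f_2(0)=2/\sqrt\epsilon>2$, so Lemma \ref{pell} applies. At a place above $X=0$ we have $\omega_1=1$. Hence $\omega_2$ is a root of unity there, and $|f_2(0)|\le2$. This contradiction shows that all closed geodesics are simple.

Next suppose that the axes of $a$ and $b$ cross at angle $\theta$. Diagonalizing $a$, and writing $w_\pm$ for the fixed points of $b$, we find that
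$$\cos^2\theta=\Big(\frac{w_++w_-}{w_+-w_-}\Big)^2=\frac{(2\tr ab-\tr a\,\tr b)^2}{(\tr^2a-4)(\tr^2b-4)}.$$
As before, this holds identically in $X$. If $\cos\theta=0$ we are done. Otherwise Lemma \ref{pell} applies to $\tr a$ and $\tr b$, and gives $\tr a^j=\tr b^k$. Replacing $a$ and $b$ by these powers does not change the axes, and now
$$\pm\cos\theta=\frac{2\tr ab-\tr^2a}{\tr^2a-4}.$$
The right-hand side is an element of $\Q(X)$ that is real at $\lambda$. It is therefore a rational constant.
\end{proof}

\subsection{Other dimensions}\label{dimensions}
Theorem \ref{main} also holds for every non-compact hyperbolic manifold of finite volume and dimension at least $2$.

In dimension at least $4$, Bieberbach's theorem provides an element $P$ of a cusp group that acts as a Euclidean translation (see \cite{Ra}). Choose a conjugate $Q$ with a different fixed point, and place the two fixed points at $\infty$ and $0$. Then $P$ is translation by a vector $p$, and $Q$ is the conjugate of translation by a vector $q$ under inversion in the unit sphere. The half-space over a $2$-plane through $0$ containing $p$ and $q$ is a copy of $\H^3$. On it, $P$ and $Q$ act as $U(p)$ and $L(\overline q)$. The elements \eqref{words} are words in $P$ and $Q$, so their axes lie in this copy and cross as before. The proof of Proposition \ref{depth} applies to them unchanged.

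In dimension $2$, we regard the Fuchsian group as a Kleinian group. Here there is an additional consequence. The words \eqref{words} do not depend on $\lambda$, and they have trace $2+n^2\mu_1\mu_S(x_1-x_S)^2\lambda^2$, which exceeds $2$ for real $\lambda\neq0$. So on a punctured surface, every angle with rational cosine is realized by a crossing of two closed curves whose angle is {\em constant on Teichm\"uller space}. The non-constancy of angles used in \cite{BW} therefore has no analogue for deformations that preserve a cusp.

\section{Questions and comments}\label{questions}

We finish with the cases that our methods do not reach.\\[\baselineskip]
\noindent{\bf Closed manifolds:}~By Theorem \ref{main} and \cite{JR}, a hyperbolic 3-manifold of finite volume with the spd-property must be closed and non-arithmetic. We do not settle this remaining case. By \cite{BW}, no fixed pair of words has crossing axes in all Schottky groups, so a different mechanism would be needed to exclude it.\\[\baselineskip]
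\noindent{\bf Question 1:}~{\em Does some closed hyperbolic 3-manifold have the spd-property?}\\[\baselineskip]
\noindent{\bf Self-intersections:}~Theorem \ref{sharp} shows that a cusp is compatible with all closed geodesics being simple. The manifolds it provides have infinite volume, whereas those of \cite{CR} are closed.\\[\baselineskip]
\noindent{\bf Question 2:}~{\em Is there a cusped hyperbolic 3-manifold of finite volume in which every closed geodesic is simple?}

\end{document}
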